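\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{Exact Minimum Degree Thresholds for Monochromatic Components with Many Colours}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\theta_k(q)$ be the least $\theta$ such that every $k$-edge-coloured graph with $n$ vertices and minimum degree at least $\theta n$ has a monochromatic component of order at least $n/q$. Guggiari and Scott, and independently Rahimi, proved that $\theta_3(2)=\frac56$. We find exact thresholds for arbitrarily many colours. If $k\le q\le\frac{1+\sqrt5}{2}(k-1)-1$, then $\theta_k(q)\le\frac{k-1}{q}$. Equality holds for prime powers $q$ and, when $k$ is large, for all $q\ge k+k^{3/5}$ in this range. If $q\ge2k^2$, then $\theta_k(q)\le\frac{kq+1}{(q+1)^2}$, and the extremal graphs are exactly those given by $k-2$ mutually orthogonal Latin squares of order $q+1$. For every $k\ge3$, this determines the largest guaranteed component at all sufficiently small linear minimum degrees. The first range is asymptotically best possible, and the second is best possible up to a constant factor.
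\end{abstract}

\section{Introduction}
An old observation of Erd\H{o}s and Rado says that, when the edges of a complete graph are coloured with two colours, one colour class is connected and spanning. With more colours one can only ask for a large component, and the basic result is the following.

\begin{theorem}[Gy\'arf\'as \cite{G77}]
For $k\ge2$, any $k$-edge-coloured $K_n$ has a monochromatic component on at least $\frac{n}{k-1}$ vertices.
\end{theorem}

Gy\'arf\'as and S\'ark\"ozy \cite{GS12,GS17} asked what happens when the host graph only satisfies a minimum degree condition. For positive integers $k$ and $q$, let $\theta_k(q)$ be the supremum of $(\delta(G)+1)/n$ over all $n$ and all $k$-edge-coloured graphs $G$ of order $n$ whose monochromatic components all have order less than $n/q$. (A vertex with no edge of some colour counts as a component of that colour.) Replacing vertices by large cliques shows that $\theta_k(q)$ is also the least $\theta$ for which $\delta(G)\ge\theta n$ forces a monochromatic component of order at least $n/q$.

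The natural examples come from nets. A \emph{$k$-net of order $m$} is a set of $m^2$ points with $k$ partitions into $m$ lines, such that lines from different partitions share exactly one point. It is equivalent to $k-2$ mutually orthogonal Latin squares of order $m$. One exists if $m\ge k-1$ is a prime power, and also for every $m$ that is large in terms of $k$ \cite{CES}. Replace each point by $n/m^2$ vertices and join two vertices if they lie over a common line. We call the result a \emph{blow-up} of the net. It has a $k$-edge-colouring with no component of order more than $n/m$, and its minimum degree is $\nu_k(m)n-1$, where
\[
\nu_k(m)=\frac km-\frac{k-1}{m^2}.
\]
So $\theta_k(q)\ge\nu_k(q+1)$ whenever there is a $k$-net of order $q+1$.

For $k\ge3$, earlier work has concentrated on $\varepsilon_k=1-\theta_k(k-1)$. Gy\'arf\'as and S\'ark\"ozy \cite{GS17} proved that $\varepsilon_k>0$. They conjectured that nets give the right answer, in the sense that $\theta_k(k-1)\le\nu_k(k)$. Their lower bound on $\varepsilon_k$ was improved by DeBiasio, Krueger and S\'ark\"ozy \cite{DKS}, and then to $\frac1{6(k-1)^3}$ by F\"uredi and Luo \cite{FL}. The conjecture itself fails already for three colours.

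\begin{theorem}[Guggiari and Scott \cite{GuS}; Rahimi \cite{R}]
$\theta_3(2)=\frac56$.
\end{theorem}

Guggiari and Scott, and also DeBiasio and Krueger \cite{DK}, showed that $\varepsilon_k\le\frac{k-2}{k(k-1)}$ for prime powers $k\ge3$. Guggiari and Scott conjectured that $\varepsilon_k\ge\frac{k-2}{k(k-1)}$ for all $k\ge3$. Their proof for three colours uses a computer and is out of reach for four. As far as we know, no other value of $\theta_k(q)$ with $k\ge3$ and $q\ge k-1$ has been determined.

We treat all $q\ge k$, and obtain exact answers in two wide ranges. The first concerns minimum degrees between about $0.618n$ and $(1-\frac1k)n$. Throughout, $\varphi=\frac{1+\sqrt5}2$.

\begin{theorem}\label{thm:dense}
Let $k\le q\le\varphi(k-1)-1$. If $G$ has order $n$ and $\delta(G)\ge\frac{k-1}{q}n-1$, then every $k$-edge-colouring of $G$ has a monochromatic component of order at least $\frac nq$. Moreover,
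\[
\theta_k(q)=\frac{k-1}{q}
\]
if $q$ is a prime power, or if $k$ is sufficiently large and $q\ge k+k^{3/5}$.
\end{theorem}

For example, when $k\ge5$, minimum degree $(1-\frac1k)n$ forces a component of order $\frac nk$, and this is sharp if $k$ is a prime power. In the second range, the prediction that nets are extremal is correct.

\begin{theorem}\label{thm:sparse}
Let $k\ge3$ and $q\ge2k^2$. If $G$ has order $n$ and $\delta(G)\ge\nu_k(q+1)n-1$, then either every $k$-edge-colouring of $G$ has a monochromatic component of order at least $\frac nq$, or $G$ is a blow-up of a $k$-net of order $q+1$. In particular, if such a net exists then
\[
\theta_k(q)=\frac{kq+1}{(q+1)^2}.
\]
\end{theorem}

To our knowledge, the corresponding threshold for two colours, where the net is a square grid, is due to White \cite{W}. We do not use it.

Theorem \ref{thm:sparse} solves the problem completely for small linear minimum degree. Fix $k\ge3$, let $c>0$ be sufficiently small, and choose $q$ with $\nu_k(q+1)\le c<\nu_k(q)$. Then $\delta(G)\ge cn$ guarantees a component of order $n/q$, and a net of order $q$ shows that it guarantees no more. The answer is therefore a step function of $c$.

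Between the two ranges we have the following bound.

\begin{theorem}\label{thm:general}
Let $q\ge k\ge3$. If $G$ has order $n$ and
\[
\frac{\delta(G)+1}{n}\ge\max\left\{\frac{k-1}{q},\ \nu_k(q+1)+\frac{k(k-1)}{q(q+1)(q+k)}\right\},
\]
then every $k$-edge-colouring of $G$ has a monochromatic component of order at least $\frac nq$.
\end{theorem}

The next theorem shows that neither exact formula extends much further.

\begin{theorem}\label{thm:between}
\begin{enumerate}
\item[(i)] Fix $\eta>0$. If $k$ is sufficiently large and $(\varphi+\eta)k\le q\le2k$, then $\theta_k(q)>\frac{k-1}q$.
\item[(ii)] Let $k$ and $s$ be powers of the same prime with $2\le s<k$, and let $q=(k+1)s$. Then
\[
\theta_k(q)\ge\nu_k(q+1)+\frac1{(ks)^2}\left(\frac{k}{s+1}-6\right).
\]
\end{enumerate}
\end{theorem}

By (i), the golden ratio in Theorem \ref{thm:dense} is optimal. Taking $k=8s$ in (ii), with $s\ge4$ a power of $2$, shows that Theorem \ref{thm:sparse} can fail at $q=k(k+1)/8$. Also, as $k/s\to\infty$, the terms added to $\nu_k(q+1)$ in (ii) and in Theorem \ref{thm:general} have ratio tending to $1$.

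We do not determine the threshold for $q=k-1$. Our last theorem shows that the value conjectured in \cite{GuS} is wrong by at least a constant factor, and it ties this case to a question about designs. A \emph{signed biplane with block size $k$} is a square $\{0,\pm1\}$-matrix of order $\binom k2+1$ with $k$ non-zero entries in each row and column, in which any two rows are orthogonal and are both non-zero in exactly two columns.

\begin{theorem}\label{thm:top}
\begin{enumerate}
\item[(i)] If $k-1\ge11$ is an odd prime power and $3\mid k$, then $\varepsilon_k\le\frac3{4(k-1)}$.
\item[(ii)] If there is a signed biplane with block size $k\ge4$, then $\varepsilon_k\le\frac{k-1}{(k-1)^2(k-2)+k}$. In particular, $\varepsilon_4\le\frac3{22}$.
\end{enumerate}
\end{theorem}

Section \ref{sec:upper} proves Theorem \ref{thm:general} and the upper bound in Theorem \ref{thm:dense}, and Section \ref{sec:nets} proves Theorem \ref{thm:sparse}. The constructions follow. Section \ref{sec:lower} completes Theorem \ref{thm:dense}, while Sections \ref{sec:between} and \ref{sec:top} prove Theorems \ref{thm:between} and \ref{thm:top}.

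\section{Reducing the upper bound to counting intersections}\label{sec:upper}
In this section and the next, $q\ge k\ge3$, and $G$ is a $k$-edge-coloured graph of order $n$ whose monochromatic components all have order less than $n/q$. Give each vertex weight $q/n$. We write $w(A)$ for the weight of a set $A$, and $\int f=\frac qn\sum_vf(v)$. The total weight is $q$, and every component has weight less than $1$.

For each colour $i$, start with the partition into components of that colour, and keep merging two parts as long as their union has weight less than $1$. Call the resulting partition $\cP_i$. It has more than $q$ parts. Any two parts have total weight at least $1$, so it has at most $2q$ parts. We may therefore write
\[
|\cP_i|=q+e_i,\qquad 1\le e_i\le q,\qquad e=\frac1k\sum_ie_i.
\]
The \emph{slack} of a part $C$ is $s(C)=1-w(C)\in(0,1)$. Note that $\sum_{C\in\cP_i}s(C)=e_i$.

Let $C_i(v)$ be the part of $\cP_i$ containing $v$, and put
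\[
s_i(v)=s(C_i(v)),\qquad S(v)=\sum_is_i(v),\qquad x_{ij}(v)=w(C_i(v)\cap C_j(v))>0.
\]
Finally, let $\Lambda=k-q(\delta(G)+1)/n$. For any $i$, the closed neighbourhood of $v$ is covered by $C_i(v)$ and the sets $C_j(v)\setminus C_i(v)$ with $j\ne i$. (This is Kounias's bound for a union \cite{K}.) Comparing weights gives
\begin{equation}\label{eq:star}
S(v)+\sum_{j\ne i}x_{ij}(v)\le\Lambda\qquad\text{for all $v$ and $i$.}
\end{equation}

Thus a vertex with much slack must lie in small intersections. Every colour has total slack at least $1$, while two partitions have only a limited number of intersections. The next lemma plays these facts against each other. For real $t\in[1,q]$, define
\[
H(t)=\frac{kt}{q+kt}+\frac{(k-1)q}{(q+t)^2}.
\]

\begin{lemma}\label{lem:main}
If $\Lambda\le1$, then $\Lambda>H(e)$.
\end{lemma}
\begin{proof}
By \eqref{eq:star}, we have $0<s_i<S<\Lambda\le1$ at every vertex. A part $C\in\cP_i$ contributes exactly $s(C)$ to $\int s_i/(1-s_i)$. Hence
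\begin{equation}\label{eq:slack}
\int\frac1{1-S}=q+\sum_i\int\frac{s_i}{1-S}>q+\sum_i\int\frac{s_i}{1-s_i}=q+ke.
\end{equation}

Put $y=1/(\Lambda-S)$. Averaging \eqref{eq:star} over $i$ shows that the mean of $x_{ij}(v)$ over ordered pairs $i\ne j$ is at most $(\Lambda-S(v))/(k-1)$. By convexity, the mean of $1/x_{ij}(v)$ is at least $(k-1)y(v)$. Now $\int1/x_{ij}$ is the number of non-empty sets $C\cap D$ with $C\in\cP_i$ and $D\in\cP_j$. Therefore
\[
(k-1)\int y\le\frac1{k(k-1)}\sum_{i\ne j}(q+e_i)(q+e_j)\le(q+e)^2,
\]
where the last step is the Cauchy--Schwarz inequality.

Since $\Lambda\le1$, the quantity $\frac1{1-S}=\frac{y}{1+(1-\Lambda)y}$ is an increasing concave function of $y>0$. Jensen's inequality and \eqref{eq:slack} give
\[
\frac{q+ke}q<\frac1q\int\frac1{1-S}\le\left(1-\Lambda+\frac{(k-1)q}{(q+e)^2}\right)^{-1}.
\]
This rearranges to $\Lambda>H(e)$.
\end{proof}

\begin{lemma}\label{lem:H}
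If $1\le a\le t\le q$, then $H(t)\ge\min\{H(a),H(q)\}$. Furthermore, $H(q)\ge\min\{1,H(1)\}$.
\end{lemma}
\begin{proof}
The derivative $H'(t)$ has the sign of $k(q+t)^3/(q+kt)^2-2(k-1)$. This expression is non-increasing on $[1,q]$, because its derivative has the sign of $kt-(2k-3)q\le0$. So $H'$ never changes from negative to positive, which proves the first claim.

We have $H(q)=\frac k{k+1}+\frac{k-1}{4q}$, which is at least $1$ if $4q\le k^2-1$. Suppose that $4q>k^2-1$. Since
\[
H(q)-H(1)=(q-1)\left(\frac{k}{(k+1)(q+k)}-\frac{(k-1)(3q+1)}{4q(q+1)^2}\right),
\]
it is enough to show that
\[
(k^2-1)\frac{(q+k)(3q+1)}{q(q+1)^2}\le4k.
\]
For $k\ge5$, this follows from $k^2-1<4q$ and $(q+k)(3q+1)\le k(q+1)^2$; the latter is equivalent to $k+1\le(k-3)q$. For $k=3$ and $k=4$, the left side decreases with $q$, and at $q=k$ it equals $10$ and $15.6$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
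A direct calculation gives
\[
\frac{k-H(1)}q=\nu_k(q+1)+\frac{k(k-1)}{q(q+1)(q+k)}.
\]
So a counterexample would have $\Lambda\le\min\{1,H(1)\}$. But then Lemmas \ref{lem:main} and \ref{lem:H} give $\Lambda>H(e)\ge\min\{1,H(1)\}$, a contradiction.
\end{proof}

The maximum in Theorem \ref{thm:general} equals $\frac{k-1}q$ exactly when $H(1)\ge1$. This says that $(k-1)(q+k)\ge(q+1)^2$, or equivalently that $q+1\le\varphi(k-1)$. The first assertion of Theorem \ref{thm:dense} follows.

\section{The upper bound for large $q$}\label{sec:nets}
Here we weight the inequalities \eqref{eq:star} by slack. This will show that all parts have the same size.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Suppose that $G$ has a colouring with no component of order at least $n/q$. Keep the notation of Section \ref{sec:upper}, and put $m=q+1$. The degree condition says that
\[
\Lambda\le\Lambda_0:=\frac km+\frac{(k-1)q}{m^2}<\frac{2k-1}m.
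\]

\emph{The number of parts.} We have $H(q)>\frac34>\Lambda_0$. Since $m>2k^2$, we also have
\[
H\left(1+\frac1k\right)-\Lambda_0\ge\frac{m-k^2}{m(m+k)}-\frac2{m^2}>0.
\]
Lemmas \ref{lem:main} and \ref{lem:H} now imply that $e<1+\frac1k$. Hence every $\cP_i$ has exactly $m$ parts, and their slacks sum to $1$.

\emph{The sizes of the parts.} Define
\[
z(C)=s(C)-\frac1m=\frac qm-w(C),\qquad\sigma_i=\sum_{C\in\cP_i}z(C)^2,\qquad\sigma=\sum_i\sigma_i.
\]
The values of $z$ sum to zero over each $\cP_i$. Let $z_i(v)=z(C_i(v))$ and $Z=\sum_iz_i=S-k/m$. Then $\int z_i=-\sigma_i$, and so $\int SZ=\int Z^2-k\sigma/m$.

By \eqref{eq:star}, we have $Z+\sum_{j\ne i}(x_{ij}-q/m^2)\le0$. Multiply by $s_i$, sum over $i$ and integrate to obtain
\begin{equation}\label{eq:weighted}
\int Z^2-\frac{k\sigma}m+\sum_{i\ne j}\int s_i\left(x_{ij}-\frac q{m^2}\right)\le0.
\end{equation}

Fix $i\ne j$. In the sums below, $C$ runs over $\cP_i$ and $D$ runs over $\cP_j$. Put $\xi_{CD}=w(C\cap D)-w(C)/m$, so that $\sum_D\xi_{CD}=0$ and $\sum_C\xi_{CD}=-z(D)$. Then
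\begin{align}
\int s_i\left(x_{ij}-\frac q{m^2}\right)
&=\sum_{C,D}s(C)\xi_{CD}^2-\frac1m\sum_Cs(C)(1-s(C))z(C)\notag\\
&\ge\sum_{C,D}s(C)\xi_{CD}^2-\frac{\sigma_i}m.\label{eq:cells}
\end{align}
For the inequality, note that $f(t)=t(1-t)$ is $1$-Lipschitz on $[0,1]$, so that
\[
\sum_Cf(s(C))z(C)=\sum_C\bigl(f(s(C))-f(1/m)\bigr)z(C)\le\sigma_i.
\]
We also have
\[
\int z_iz_j=\sum_{C,D}z(C)z(D)\xi_{CD}=\sum_{C,D}s(C)z(D)\xi_{CD}+\frac{\sigma_j}m.
\]
By \eqref{eq:star}, every part has weight at least $1-\Lambda_0$, and so $\int z_i^2\ge(1-\frac{2k-1}m)\sigma_i$. Adding up,
\begin{equation}\label{eq:variance}
\int Z^2\ge\left(1-\frac km\right)\sigma+\sum_{i\ne j}\sum_{C,D}s(C)z(D)\xi_{CD}.
\end{equation}

As $k\ge3$, inequality \eqref{eq:weighted} remains true with $\frac2{k-1}\int Z^2$ in place of $\int Z^2$. Make this change, substitute \eqref{eq:cells} and \eqref{eq:variance}, and use
\[
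\xi_{CD}^2+\frac2{k-1}z(D)\xi_{CD}\ge-\frac{z(D)^2}{(k-1)^2}
\]
together with $\sum_Cs(C)=1$. The result is
\[
0\ge\left(\frac2{k-1}\left(1-\frac km\right)-\frac1{k-1}-\frac{2k-1}m\right)\sigma=\frac{m-(2k^2-k+1)}{(k-1)m}\,\sigma.
\]
Since $m>2k^2$, it follows that $\sigma=0$.

\emph{The net.} Now $Z=0$, so \eqref{eq:weighted} and \eqref{eq:cells} force every $\xi_{CD}$ to vanish. Thus any two parts from different partitions meet in weight $q/m^2$. The left side of \eqref{eq:star} then equals $\Lambda_0$, so equality holds there for all $v$ and $i$. This means that the closed neighbourhood of $v$ is the whole of $\bigcup_iC_i(v)$, and that for each $i$ the sets $C_j(v)\setminus C_i(v)$ are pairwise disjoint. Consequently, two vertices that share two parts share all $k$ parts. The $m^2$ sets $C\cap D$ with $C\in\cP_1$ and $D\in\cP_2$ are therefore the points of a $k$-net, and $G$ is its blow-up.
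\end{proof}

\section{Proof of the lower bound}\label{sec:lower}
A \emph{system} is a finite set with positive rational weights $w$ and with $k$ partitions, one for each colour. Let $C_i(v)$ be the part of colour $i$ containing $v$, and let $N(v)=\bigcup_iC_i(v)$. To obtain a graph, replace each element by a number of vertices proportional to its weight, join two vertices if they share a part, and give the edge the colour of such a part. Every monochromatic component lies inside a part. So if the total weight is $W$ and every part has weight less than $W/q$, then
\begin{equation}\label{eq:system}
\theta_k(q)\ge\min_v\frac{w(N(v))}W.
\end{equation}

As in \cite{DK,GuS}, most of our systems come from an affine plane $\F_p^2$ with perturbed weights. We allow a part to take any rational fraction of a point, which amounts to cutting that point into finitely many elements. Suppose that $v$ belongs to the point $P$, and that no two of its $k$ parts meet outside $P$. Then
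\begin{equation}\label{eq:degree}
w(N(v))\ge\sum_iw(C_i(v))-(k-1)w(P).
\end{equation}
In particular, this holds when the $k$ parts lie on distinct lines. All small parameters below are positive rationals.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dense}]
For small $t$, we construct a system of total weight $q$ in which colour $i$ has one part $A_i$ of weight $t$ and $q$ parts of weight $c=1-t/q$. The sets $A_i$ will be disjoint, and the parts of each element will lie on distinct lines. Points meeting some $A_i$ will have weight at most $kt$, and all other points will have weight $\omega\le\frac1{k-1}$. Then \eqref{eq:degree} gives $w(N(v))\ge k-1-O_k(t)$ for all $v$. Letting $t\to0$ in \eqref{eq:system} proves that $\theta_k(q)\ge\frac{k-1}q$.

\medskip\noindent
\textit{Case 1: $q$ is a prime power.} In $\F_q^2$, give each point of the line $x=0$ weight $kt/q$. Give every other point weight $\omega=\frac{q-kt}{q(q-1)}$, which is at most $\frac1{k-1}$ because $k\le q$. Cut each point of $x=0$ into $k$ equal pieces, and let $A_i$ consist of the $i$th pieces. Choose distinct slopes $a_1,\dots,a_k\in\F_q$. The other parts of colour $i$ are the sets $L\setminus A_i$, where $L$ is a line of slope $a_i$. Each has weight $c$.

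\medskip\noindent
\textit{Case 2: $k$ is large and $q\ge k+k^{3/5}$.} Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. So there is a prime $p<q$ with $j:=q-p=O(k^{0.525})$. In $\F_p^2$, give the origin weight $kt$ and cut it into equal pieces $A_1,\dots,A_k$. Give every other point weight $\omega=\frac{q-kt}{p^2-1}$. We have $(k-1)q\le(q-2j)q=p^2-j^2$, so $\omega\le\frac1{k-1}$.

Assign a different parallel class $\cL_i$ to each colour $i$. From the remaining classes, choose pairwise disjoint families $\cE_1,\dots,\cE_k$, each consisting of $j$ parallel lines that miss the origin. This is possible because $(p+1-k)\lfloor(p-1)/j\rfloor\ge k$ for large $k$.

Let $L\in\cL_i$. Then $w(L\setminus A_i)$ is either $p\omega$ or $(p-1)\omega+(k-1)t$. Note that
\[
(p-1)\omega=\frac{q-kt}{p+1}\ge1-t
\qquad\text{and}\qquad
(p-j)\omega=\frac{p^2-j^2}{p^2-1}\cdot\frac{q-kt}q\le c.
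\]
So for small $t$ we have $c\le w(L\setminus A_i)\le p\omega\le c+j\omega$. For each $E\in\cE_i$, form a part of colour $i$ by taking weight $(w(L\setminus A_i)-c)/j$ from the point $L\cap E$, for every $L\in\cL_i$. What remains of each $L\setminus A_i$ is a part of weight $c$. The $j$ parts on the lines of $\cE_i$ have equal weights, with sum $q-t-pc=jc$, so they also have weight $c$.
\end{proof}

\section{Examples between the two ranges}\label{sec:between}
Beyond the golden ratio there is room to spread each small part over more than $k$ points of its own. Its elements then gain more from that part than they lose through overlaps.

\begin{proof}[Proof of Theorem \ref{thm:between}(i)]
Fix $\gamma$ small in terms of $\eta$, and $t$ small in terms of $\gamma$. Asymptotic notation refers to $k\to\infty$. Choose a prime $p=(1-\gamma+o(1))q$, and put
\[
j=q-1-p,\qquad J=\lceil(1+\gamma)k\rceil,\qquad\beta=\gamma t/8.
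\]
In $\F_p^2$, choose distinct parallel classes $\cL_1,\dots,\cL_k$. From the other classes choose disjoint families $\cE_1,\dots,\cE_k$ of $j$ parallel lines each. Since $(p-1-k)\lfloor p/j\rfloor\ge k$, we can do this without using horizontal or vertical lines. Let $U_i$ be the union of the lines in $\cE_i$.

Take independent uniformly random sets $X=\{x_1,\dots,x_k\}\subset\F_p$ and $Y\subset\F_p$ with $|Y|=J$. Give the points of $X\times Y$ weight $t/J$, and all other points weight $\omega=\frac{q-kt}{p^2-kJ}$. The total weight is $q$. For $\varphi+\eta\le x\le2$, the ratio $\frac{x}{x^2-1}$ is bounded away from $1$ from below, and $\frac{x^2}{x^2-1}\ge\frac43$. Taking $x=q/k$, our choice of constants gives
\[
k\omega\le1-3t,\qquad p\omega\ge\tfrac54,\qquad t/J\le\omega.
\]

Consider the $O(p^2)$ sets $T$ of the form $L$, $E$ or $L\cap U_i$, where $L\in\cL_i$ and $E\in\cE_i$. No two points of such a set share a coordinate. Apply Hoeffding's inequality for sampling without replacement \cite{Ho}, first to $X$ and then to $Y$. It allows us to fix $X$ and $Y$ so that $|T\cap(X\times Y)|=|T|kJ/p^2+O(p^{2/3})$ for every such $T$. Hence
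\begin{equation}\label{eq:random}
w(T)=|T|q/p^2+o(1).
\end{equation}

Colour $i$ has two special parts. The part $A_i$ takes a fraction $1-\gamma/2$ of each point of $\{x_i\}\times Y$. The part $B_i$ has weight $1-w(A_i)+\beta\in(1-t,1)$, taken evenly from the points of a horizontal or vertical line that misses $X\times Y$. There are $2p-k-J\ge k$ such lines, and we use a different one for each colour.

Fix $i$, and let $u$ be the weight left after removing $A_i$ and $B_i$. Its total is $(q-1)c$, where $c=1-\beta/(q-1)$. Every point has $u(P)\ge\min\{\gamma t/(2J),\omega/5\}$, and \eqref{eq:random} still holds for $u$. We now divide $u$ into $q-1$ parts of weight $c$, one on each line of $\cL_i\cup\cE_i$. Put $\tau=p/(q-1)$ and
\[
a_L=u(L)-\tau u(L\cap U_i)-c,\qquad b_E=c-\tau u(E)\qquad(L\in\cL_i,\ E\in\cE_i).
\]
By \eqref{eq:random}, all these numbers are $o(1)$. Both $\sum_La_L$ and $\sum_Eb_E$ equal $\Delta:=jc-\tau u(U_i)$. From the point $P=L\cap E$, give weight
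\[
\tau u(P)+\frac{a_L}j+\frac{b_E}p-\frac{\Delta}{jp}
\]
to the part on $E$. This amount lies between $0$ and $u(P)$, since $\tau=1-\gamma+o(1)$ and the last three terms are $o(1/p)$. Each $E$ receives $\tau u(E)+b_E=c$. Each $L$ gives away $\tau u(L\cap U_i)+a_L$, and so retains $c$.

All parts have weight less than $1$, and the parts of any element lie on distinct lines. An element $v\in A_i$ lies in no other special part, so \eqref{eq:degree} gives
\[
w(N(v))\ge k-1-\beta+\left(1-\frac\gamma2\right)t-\frac t{1+\gamma}>k-1.
\]
An element $v$ outside all the $A_i$ lies in at most two of the $B_i$, so
\[
w(N(v))\ge k-2t-\beta-k\omega>k-1.
\]
The result follows from \eqref{eq:system}.
\end{proof}

The next construction is guided by Lemma \ref{lem:main}. That lemma is nearly tight when each vertex has almost all its slack in a single colour, and all vertices have the same slack.

\begin{proof}[Proof of Theorem \ref{thm:between}(ii)]
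Put $p=ks$, so that $q=p+s$. Write $s=\ell^b$ with $\ell$ prime, and let $A$ be an $\F_\ell$-subspace of $\F_p$ of size $s$. Let $\psi:\F_p\to A$ be a uniformly random $\F_\ell$-linear map. For $a\ne0$, it is injective on $aA$ with probability $\prod_{r=1}^b(1-\ell^{-r})\ge1/s$. Since $(p-1)/s>k-1$, we can fix $\psi$ and distinct non-zero $a_1,\dots,a_k$ such that $\psi$ is injective on each $a_iA$. Then $B=\ker\psi$ has size $k$, and $a_iA\cap B=\{0\}$ for all $i$.

Give every point of $\F_p^2$ weight $1$, and let $A_1,\dots,A_k$ be the cosets of $A$. The parts of colour $i$ are as follows:
\begin{itemize}
\item the lines of slope $a_i$, with the points of $A_i\times\F_p$ removed;
\item a part $R_i$ that takes a fraction $\frac s{s+1}$ of each point of $A_i\times B$;
\item the $s$ vertical lines in $A_i\times\F_p$, with $R_i$ removed.
\end{itemize}
Parts of the first kind have weight $p-s$, and the others have weight $\frac{ps}{s+1}$. Both numbers are less than $p^2/q$, the second because $s<k$.

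A line of slope $a_j$ contains at most one point of $A_i\times B$, since $a_jA\cap B=\{0\}$. So \eqref{eq:degree} applies to every element. Each element has exactly $k-1$ parts of the first kind, and hence
\[
w(N(v))\ge(k-1)(p-s-1)+\frac{ps}{s+1}=kp-p-2k+s+1+\frac k{s+1}.
\]
With $m=q+1=p+s+1$, we have
\[
\frac{p^2}m=p-s-1+\frac{(s+1)^2}m,\qquad\frac{p^2}{m^2}\ge1-\frac{2(s+1)}m,\qquad\frac km\le\frac1s.
\]
These give $p^2\nu_k(m)\le kp-p-2k+s+5+\frac3s$. Subtracting, and using \eqref{eq:system}, completes the proof.
\end{proof}

\section{Counterexamples for $q=k-1$}\label{sec:top}
The construction for Theorem \ref{thm:dense} needs a spare parallel class. When $q=k-1$ the plane of order $q$ has none, so different examples are required.

\begin{proof}[Proof of Theorem \ref{thm:top}(i)]
Let $q=k-1$, give every point of $\F_q^2$ weight $1$, and use one colour for each parallel class. Call the lines $L_a:y=ax+a^3$ (for $a\in\F_q$) and $L_\infty:x=0$ \emph{special}. There is one in each class. Every point lies on at most three of the lines $L_a$. Since $q\equiv2\pmod3$, every point of $L_\infty$ lies on exactly one.

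The point of $L_a$ with first coordinate $x$ lies on $L_b$, where $b\ne a$, only if $b^2+ab+a^2+x=0$. The discriminant $-3a^2-4x$ is a non-square for $(q-1)/2$ values of $x$. So at least $(q-3)/2\ge q/4$ points of $L_a$ lie on no other special line. Split $L_a$ into a part of weight $q/4$, taken from these points, and a part of weight $3q/4$. Split $L_\infty$ into two parts of weight $q/2$. All other lines remain whole.

If $v$ is in the small part of some $L_a$, then $N(v)$ misses weight at most $3q/4$. If $v$ is on $L_\infty$, it misses at most $q/2+q/4$. In every other case it misses at most three small parts. Thus $N(v)$ always misses at most a proportion $\frac3{4q}$ of the total weight.

Finally, multiply the weight of each element by $1+tr$, where $r$ is the number of special lines through its point. The total weight becomes $q^2+tq(q+1)$. Each non-special line has weight $q+tq$, which is less than a proportion $1/q$ of the total. For small $t$ the same is true of the split parts. Now let $t\to0$ in \eqref{eq:system}.
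\end{proof}

The last construction uses an oriented version of Hussain's description of a biplane by $2$-regular graphs \cite{Hu}.

\begin{proof}[Proof of Theorem \ref{thm:top}(ii)]
Fix a column. Label the rows that are non-zero in it by $[k]$, and negate rows so that these entries are all $1$. Two labelled rows $a$ and $b$ are both non-zero in exactly one further column, where they have opposite signs. Call this column $\{a,b\}$. Three signs cannot be pairwise opposite, so these $\binom k2$ columns are distinct, and they are all the remaining columns.

Let $\mathcal R$ consist of the unlabelled rows and their negatives, so that $|\mathcal R|=(k-1)(k-2)$. For $R\in\mathcal R$ and $a\in[k]$, there is exactly one column $\{a,b\}$ in which $R$ and row $a$ have the same non-zero entry. Put $\pi_R(a)=b$. The functions $\pi_R$ have no fixed points, and they have the following properties.
\begin{itemize}
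\item For $a\ne b$, exactly $k-2$ of them send $a$ to $b$. Indeed, column $\{a,b\}$ is non-zero in $k-2$ unlabelled rows.
\item Each $\pi_R$ is onto. Indeed, $R$ and row $b$ have opposite signs in some column $\{a,b\}$, and then $\pi_R(a)=b$.
\item If $R'\ne\pm R$, then $\pi_R$ and $\pi_{R'}$ agree somewhere. Indeed, $R$ and $R'$ have the same non-zero entry in some column $\{a,b\}$, and this entry matches either row $a$ or row $b$.
\end{itemize}

Form a system from the functions $\pi_R$, each of weight $k-1$, and the $k$ constant functions $[k]\to[k]$, each of weight $1$. In colour $a$, partition the functions according to their value at $a$. The total weight is $W=(k-1)^2(k-2)+k$, and every part has weight at most $(k-1)(k-2)+1=\frac{W-1}{k-1}$. The set $N(\pi_R)$ misses at most $\pi_{-R}$, and a constant function misses only the other constants. In both cases the missing weight is at most $k-1$, so \eqref{eq:system} gives the bound.

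For $k=4$, use the circulant matrix with first row $(-1,1,1,0,1,0,0)$.
\end{proof}

\section{Conclusion}
Two cases remain open. The first is $\varphi(k-1)-1<q<2k^2$. Here Theorem \ref{thm:between}(ii) matches the correction term of Theorem \ref{thm:general} along certain sequences, but we do not know the exact threshold. It would be interesting to find the asymptotic value of $q(\theta_k(q)-\nu_k(q+1))$ when $q/k$ tends to an arbitrary constant greater than $\varphi$.

The second is the original case $q=k-1$.

\begin{question}
Is there a constant $c>0$ such that $\varepsilon_k\ge c/k$ for all $k\ge3$?
\end{question}

By Theorem \ref{thm:top}(ii), even the weaker statement $k^2\varepsilon_k\to\infty$ would imply that there are only finitely many signed biplanes. Whether there are finitely many biplanes is a long-standing open problem (see \cite{C}), and we know of no argument that settles the signed case.

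\end{document}
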